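# Impartial selection at constant cost on random nomination networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a group can select one of its most nominated members when no member may influence her own selection. Performance is the expected gap between the largest number of nominations and that of the winner. When each candidate is approved independently according to her popularity, the best published guarantee for a deterministic impartial mechanism is $O(\ln^2 n)$ for $n$ agents. We show that the optimal order is $\Theta(1)$. The upper bound holds whenever agents draw their opinions independently from a common distribution, with arbitrary correlations inside each opinion. In that case the best published guarantee was $O(\sqrt{n\ln n})$. The bound extends to populations made of several large types of voters. With a single type, we also give a lottery over deterministic impartial mechanisms that achieves constant loss without knowing the distribution.

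## 1 Introduction

Many groups choose a prize winner or a representative on the basis of nominations cast by the candidates themselves. A contender may then gain by withholding support from a rival. A selection mechanism is *impartial* if it removes this incentive: whether an agent is selected does not depend on her own ballot (Alon et al., 2011; Holzman and Moulin, 2013). In the worst case this requirement is very costly. For every deterministic impartial mechanism, there is a nomination network in which the winner trails the most nominated agent by $n-1$ votes (Cembrano et al., 2024).

Caragiannis, Christodoulou and Protopapas (2023) asked how far this cost falls when ballots are random and the designer knows their distribution. They introduced three nested models:

- In the *opinion poll* model, ballots are independent and otherwise arbitrary.
- In the *a priori popularity* model, every agent approves candidate $j$ independently with probability $p_j$.
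- In the *uniform* model, all the $p_j$ are equal.

They showed that approval voting with default has expected loss $O(\sqrt{n\ln n})$ in the first model and $O(\ln^2 n)$ in the second. They also showed that it can lose $\Omega(\ln n)$ in the third. This lower bound concerns one mechanism. It leaves open the optimal order in these models, and in particular whether the loss must grow with the size of the group.

We settle this question for the popularity and uniform models: the optimal expected loss is $\Theta(1)$. Our upper bound covers a much larger class of opinion polls. Group the agents into types that share a distribution of opinions, and suppose that the reciprocals of the type sizes sum to at most $n^{-\gamma}$. Then some deterministic impartial mechanism has expected loss $O(1/\gamma^2)$ (Proposition 3). No assumption is made on the distributions themselves. With a single type, one randomized mechanism achieves constant loss for all distributions at once (Proposition 4). The loss cannot tend to zero over all priors, even in the uniform model (Proposition 5). We do not settle the case of opinion polls with small types.

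The mechanism looks for an agent who wins every pairwise comparison when the ballots of the two agents compared are disregarded. Three ingredients control its loss. First, random bonuses of bounded expected size leave only a small power of $n$ serious contenders. Second, an inequality on influences shows that few ballots discriminate between these contenders. Within a type, such ballots are unlikely to belong to the contenders themselves, so the pairwise test rarely fails. Third, when the test does fail, the mechanism falls back on a hierarchy of increasingly accurate leaders rather than on a fixed agent.

### 1.1 Related literature

The closest work is Caragiannis et al. (2023). We take from it the model and the use of pairwise comparisons backed by a default agent. That device derives from the plurality with default rule of Holzman and Moulin (2013). Their analysis relies on hazard rates of independent binomial scores. Ours allows the scores to be dependent.

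Without a prior, Alon et al. (2011), Bousquet et al. (2014) and Fischer and Klimm (2015) study multiplicative guarantees. Additive guarantees were introduced by Caragiannis et al. (2022), who obtain $O(n^{2/3}\ln^{1/3}n)$ with a randomized mechanism. Cembrano et al. (2024) obtain $O(\sqrt n)$ deterministically when ballots have bounded length. Cembrano et al. (2025) consider predictions of the best agents in place of a prior.

Some of our tools have well-known antecedents. Maximizing scores perturbed by exponential noise is standard in differential privacy (see Dwork and Roth, 2014). Using an output only after testing its stability is the principle of propose-test-release (Dwork and Lei, 2009). Lemma 4 is an analogue of the $O(\sqrt n)$ bound on the total influence of monotone functions (see O'Donnell, 2014), and of the bound of Kane (2014) for intersections of halfspaces. We prove the versions that we need.

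Section 2 sets out the model, defines the mechanism and shows that it is impartial. Section 3 bounds its expected loss and gives the matching lower bound. Section 4 concludes. All proofs are in Appendix A.

## 2 Impartial selection with a prior

### 2.1 Selection framework

The set of agents is $N=\{1,\dots,n\}$, with $n\ge3$. A *profile* is a matrix $x\in\{0,1\}^{N\times N}$ with zero diagonal. Its row $x_i$ is the ballot of agent $i$, and $x_{i,j}=1$ means that $i$ nominates $j$. For any matrix $x$, we write $d_j(x)=\sum_i x_{i,j}$. The *loss* from selecting $k$ at the profile $x$ is
$$\max_{j\in N}d_j(x)-d_k(x).$$

**Definition 1.** A deterministic mechanism is a map $f$ from profiles to $N$. It is *impartial* if $f(x)=k\iff f(x')=k$ whenever the profiles $x$ and $x'$ differ only in row $k$. A lottery over deterministic impartial mechanisms is called *universally impartial*.

Impartiality is required at all profiles, including those that have probability zero under the prior.

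### 2.2 Priors and types

Each agent $i$ draws an *opinion* $X_i\in\{0,1\}^N$, independently of the other agents. Her ballot is $X_i$ with coordinate $i$ set to zero. The mechanism observes only the ballots. The law of $X=(X_i)_{i\in N}$ is the *prior*. Every opinion poll can be written in this way.

**Definition 2.** A *type structure* is a partition $\Theta$ of $N$ such that agents in the same class have identically distributed opinions. We denote by $\tau_r$ the size of the class of agent $r$, and we set
$$\kappa=\sum_{\theta\in\Theta}\frac1{|\theta|}=\sum_{r\in N}\frac1{\tau_r^2}.$$
A prior is *homogeneous* if all opinions have the same law. We then take $\Theta=\{N\}$.

**Assumption 1.** The prior has a type structure with $\kappa\le n^{-\gamma}$, where $\gamma\in(0,1]$.

**Remark 1.** Homogeneous priors satisfy Assumption 1 with $\gamma=1$. They include all popularity priors, for which the coordinates of $X_i$ are independent with means $p_j$. They also include priors with strongly correlated approvals, such as approving the top $k$ entries of a ranking drawn from any common distribution. Assumption 1 also holds if every type has at least $n^{(1+\gamma)/2}$ members, or if there are $T$ types with at least $Tn^\gamma$ members each.

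### 2.3 The mechanism

The mechanism has the following parameters, all fixed before the ballots are observed:

- an integer $L\ge1$;
- a matrix of *substitutes* $y\in\{0,1\}^{N\times N}$;
- a vector of *bonuses* $b\in\mathbb R_+^N$;
- vectors $\xi^1,\dots,\xi^L\in\mathbb R_+^N$.

For a matrix $x\in\{0,1\}^{N\times N}$ and a set $A\subseteq N$, let $x[A]$ be the matrix obtained by replacing row $r$ with $y_r$ for every $r\in A$. We abbreviate $x[\{k\}]$ to $x[k]$.

*Leaders.* Let $A_0(x)=\{1\}$. For $\ell=1,\dots,L$, consider the numbers
$$d_j\big(x[A_{\ell-1}(x)]\big)+\xi^\ell_j,\qquad j\in N. \tag{1}$$
The *leader* $v_\ell(x)$ is the smallest index that maximizes (1). The *lead* $g_\ell(x)$ is the largest of these numbers minus the second largest. We then set $A_\ell(x)=A_{\ell-1}(x)\cup\{v_\ell(x)\}$. Thus the ballot of a leader is disregarded at all later levels.

**Lemma 1.** Suppose that $x$ and $x'$ differ in at most $r$ rows and that $g_h(x)>2r$ for all $h\le\ell$. Then $v_h(x')=v_h(x)$ and $g_h(x')\ge g_h(x)-2r$ for all $h\le\ell$.

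*Champions.* For a profile $x$ and agents $i\ne j$, let $z=x[\{i,j\}]$ and $z^*=z[A_L(z)]$. We say that $i$ *beats* $j$ if
$$d_i(z^*)+b_i>d_j(z^*)+b_j,$$
or if equality holds and $i<j$. Exactly one of the two agents beats the other. A *champion* is an agent who beats everyone else, so there is at most one champion.

*Firm agents.* Let $m_\ell=4(L-\ell)+6$. Agent $k$ is *firm at level* $\ell\in\{1,\dots,L\}$ if
$$v_\ell(x[k])=k\quad\text{and}\quad g_h(x[k])>m_\ell\ \text{ for all }h\le\ell.$$
By Lemma 1, such an agent equals $v_\ell(x)$. Hence at most one agent is firm at each level. By convention, agent 1 is always firm at level 0.

**Definition 3.** The *leader mechanism* selects the champion if there is one. Otherwise, it selects the firm agent at the largest level that has a firm agent.

**Proposition 1.** For every choice of parameters, the leader mechanism is impartial.

### 2.4 Relation to approval voting with default

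With no leaders, no bonuses and empty substitutes, Definition 3 is essentially approval voting with default, except that ties are broken. The leaders reduce the cost of a failed pairwise test. Their ballots must be disregarded in the comparisons, since a leader could otherwise provoke a failure in order to win. The margins $m_\ell$ decrease with $\ell$ so that a firm agent cannot affect firmness at later levels either. Given its parameters, the mechanism runs in time polynomial in $n$ and $L$.

## 3 Expected loss on random nomination networks

### 3.1 Random parameters

We draw the parameters at random and fix them afterwards. Given $L$, let
$$w=6L+10,\qquad \rho=n^{1/(L+1)},\qquad t_\ell=n/\rho^{\ell}\quad(0\le\ell\le L),$$
$$\beta=\frac{L(w+1)}{\ln n},\qquad M=\lceil 2n^{1/L}\ln n\rceil.$$
Each $b_j$ is exponential with mean $\beta$, and each $\xi_j^\ell$ is exponential with mean $t_\ell$. The matrix of substitutes, now denoted by $Y$, is either a copy of $X$ or the zero matrix. All these variables are independent of each other and of $X$.

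Let $\sigma_j=\sum_iX_{i,j}$, $q_j=\sigma_j+b_j$ and $\bar q=\max_jq_j$. The analysis uses the following sets of contenders:
$$R=\{j:q_j\ge\bar q-w\},\qquad R^+=\{j:q_j\ge\bar q-w-1\},$$
$$\Gamma_\ell=\Big\{j:\sigma_j+\xi_j^\ell\ge\max_k(\sigma_k+\xi_k^\ell)-w\Big\}.$$
Exponential noise keeps such sets small, whatever the scores.

**Lemma 2.** Let $c\in\mathbb R^N$, let $(\eta_j)_{j\in N}$ be independent exponential variables with mean $t$, and let $a>0$. Let $G$ be the set of indices $j$ for which $c_j+\eta_j$ is within $a$ of its maximum. Then, for every integer $k\ge1$,
$$\Pr(|G|>k)\le(1-e^{-a/t})^k.$$

Call agent $r$ *sensitive* if the vector $X_r-Y_r$ is not constant on $R$. Define
$$S=\sum_{r\text{ sensitive}}\frac1{\tau_r},\qquad \bar S=\mathbb E\big[S\,\mathbf 1\{|R^+|\le M\}\big].$$
The next lemma relates the outcome of the mechanism to these objects.

**Lemma 3.** Almost surely, the following statements hold.

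1. The loss from selecting a champion is at most $w+\max_jb_j$.
2. The loss from selecting an agent who is firm at level $\ell\ge1$ is at most $w+\max_j\xi_j^\ell$.
3. If $\Gamma_1,\dots,\Gamma_\ell$ are singletons, then some agent is firm at level $\ell$.
4. If there is no champion, then $\{1\}\cup R\cup\Gamma_1\cup\dots\cup\Gamma_L$ contains a sensitive agent.

Within a type, opinions are exchangeable, and the sets of contenders do not depend on who holds which opinion. This reduces the problem to bounding $\bar S$.

**Proposition 2.** For every $L$ there are constants $n_L$ and $C_L$ with the following property. For $n\ge n_L$, every prior and type structure, and either choice of $Y$, the expected loss of the leader mechanism is at most
$$w+2L(w+1)+1+C_L\,n^{2/L}(\ln n)^2\,\bar S.$$

### 3.2 The influence of individual ballots

We first bound how often redrawing one opinion changes the top-scoring agent.

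**Lemma 4.** Let $Y$ be an independent copy of $X$, and let $c\in\mathbb R^N$ and $\alpha\in\mathbb R_+^N$. For $s\in\mathbb R^N$, let $\phi(s)$ be the smallest index that maximizes $s_j+c_j$. Then
$$\sum_{r\in N}\alpha_r\Pr\big(\phi(\sigma-X_r+Y_r)\ne\phi(\sigma)\big)\le\sqrt{2\ln n\sum_{r\in N}\alpha_r^2}.$$

A sensitive agent need not change the top-scoring agent. However, when there are few contenders, a random perturbation of the scores makes her do so with a probability that is not too small. This yields the following bounds.

**Lemma 5.**

1. If $Y$ is an independent copy of $X$, then $\bar S\le16M^2(w+1)^2\sqrt{2\kappa\ln n}$.
2. If the prior is homogeneous and $Y=0$, then $\bar S\le C'_LM^4\sqrt{(\ln n)/n}$, where $C'_L$ depends only on $L$.

### 3.3 Constant loss with a known prior

We can now state the main result.

**Proposition 3.** For every $\gamma\in(0,1]$ there is $n_0(\gamma)$ such that, for $n\ge n_0(\gamma)$, every prior that satisfies Assumption 1 admits a deterministic impartial mechanism with expected loss at most $1600/\gamma^2$.

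**Remark 2.** We have not optimized the constant. The deterministic mechanism is obtained by fixing the random parameters. By Markov's inequality, a random draw meets twice the stated bound with probability at least $1/2$. Making this draw requires only one sample from the prior.

### 3.4 Constant loss with an unknown prior

For homogeneous priors, even this sample is unnecessary.

**Proposition 4.** There is an absolute constant $C$ such that, for every $n$, one universally impartial mechanism has expected loss at most $C$ under every homogeneous prior.

**Remark 3.** By linearity, the same mechanism has expected loss at most $C$ under any mixture of homogeneous priors. This covers opinions that are correlated through an unobserved common state, such as the true quality of the candidates.

### 3.5 Optimality

**Proposition 5.** In the uniform model with $p=1/(n(n-1))$, every deterministic or universally impartial mechanism has expected loss at least $1/(2e)$.

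Uniform priors are popularity priors, and popularity priors are homogeneous. Apply Proposition 3 with $\gamma=1$, and note that the loss never exceeds $n$, which covers $n<n_0(1)$. Together with Proposition 5, this gives the following.

**Corollary 1.** For each of the classes of uniform, a priori popularity and homogeneous priors, the optimal guarantee on the expected loss of deterministic impartial mechanisms is $\Theta(1)$.

## 4 Conclusion

In the a priori popularity model, impartiality costs a bounded number of votes, however large the group. The logarithmic loss of approval voting with default is therefore specific to that mechanism. The same conclusion holds with arbitrary correlations inside ballots, provided that voters belong to large types.

Two questions remain. The first is whether constant loss is possible for every opinion poll. Our proof uses exchangeability within types, and it gives no bound of this kind when each agent has her own distribution. The second is the value of the best constant, on which our upper and lower bounds are far apart.

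## Appendix A: Proofs

**Proof (of Lemma 1).** We argue by induction on $h$. Suppose that $A_{h-1}(x)=A_{h-1}(x')=A$, which is true for $h=1$. The matrices $x[A]$ and $x'[A]$ differ in at most $r$ rows, so each of the numbers (1) changes by at most $r$. Since $g_h(x)>2r$, the maximizer is unchanged and its lead falls by at most $2r$. In particular, $A_h(x)=A_h(x')$. $\square$

**Proof (of Proposition 1).** Let the profiles $x$ and $x'$ differ only in row $k$. Every comparison involving $k$, and every test of whether $k$ is firm, starts by replacing row $k$. Hence $k$ is a champion at $x$ if and only if she is one at $x'$, and she is firm at the same levels in both profiles. If she is firm at no level, she is selected exactly when she is a champion, and we are done.

Otherwise, let $\ell\ge0$ be the largest level at which $k$ is firm. She is then selected if and only if one of the following holds:

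- she is a champion;
- there is no champion, and nobody is firm at a level above $\ell$.

It suffices to show that all comparisons, and all tests of firmness above level $\ell$, have the same outcome at $x$ and $x'$.

Let $B\subseteq N$ with $|B|\le2$, and set $z=x[B]$ and $z'=x'[B]$. Both matrices differ from $x[k]=x'[k]$ in at most $|B|+1\le3$ rows. Since $m_\ell\ge6$, Lemma 1 gives
$$A_\ell(z)=A_\ell(z')=A_\ell(x[k]).$$
This set contains $k$. For $\ell=0$ both facts hold because $k=1$. It follows that $z[A_\ell(z)]=z'[A_\ell(z')]$. By induction on $h$, we obtain
$$v_h(z)=v_h(z'),\quad g_h(z)=g_h(z')\quad\text{for }h>\ell,\qquad z[A_L(z)]=z'[A_L(z')]. \tag{2}$$
Taking $|B|=2$ shows that every comparison has the same outcome at $x$ and $x'$.

Now take $B=\{k'\}$ for any agent $k'$, and let $\ell'>\ell$. The matrices $z$ and $z'$ differ from $x[k]$ in at most two rows. For $h\le\ell$, Lemma 1 shows that $g_h(z)$ and $g_h(z')$ both exceed $m_\ell-4\ge m_{\ell'}$. The remaining conditions for $k'$ to be firm at level $\ell'$ agree by (2). Hence $k'$ is firm at level $\ell'$ in both profiles or in neither. $\square$

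**Proof (of Lemma 2).** We may assume that $k<n$. The values $c_j+\eta_j$ are almost surely distinct. Condition on the set $T$ of indices of the $k$ largest values, and on all the values outside $T$. Let $\theta$ be the largest value outside $T$.

The values in $T$ are then independent, each conditioned to exceed $\theta$. By lack of memory, the value of $j\in T$ is distributed as $\max(c_j,\theta)$ plus an exponential variable with mean $t$. The event $|G|>k$ requires all $k$ of these values to be at most $\theta+a$. Each of them is so with probability at most $1-e^{-a/t}$. $\square$

**Proof (of Lemma 3).** Let $x$ be the profile of ballots. Every score that the mechanism computes has the form $d_j(x[A])$ with $|A|\le L+3$. Such a score differs from $\sigma_j$ only through the rows in $A$ and the diagonal entry. Hence
$$|d_j(x[A])-\sigma_j|\le L+4. \tag{3}$$
Moreover, the loss from selecting $k$ is at most $\max_j\sigma_j-\sigma_k+1$.

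1. A champion $k$ either maximizes $\sigma$ or beats an agent who does. By (3), $\sigma_k+b_k\ge\max_j\sigma_j-2(L+4)$. Her loss is thus at most $2L+9+b_k\le w+b_k$.

2. An agent $k$ who is firm at level $\ell$ maximizes (1) for the matrix $x[k]$. By (3), $\sigma_k+\xi_k^\ell\ge\max_j\sigma_j-2(L+4)$, and we conclude in the same way.

3. Let $B\subseteq N$ with $|B|\le2$. By (3) and $w\ge2(L+4)$,
$$v_h(x[B])\in\Gamma_h\quad\text{for all }h. \tag{4}$$
If $\Gamma_h$ is a singleton, (3) also gives $g_h(x[B])>w-2(L+4)=4L+2=m_1$. Now let $\Gamma_\ell=\{k\}$ and take $B=\{k\}$. Since $m_1\ge m_\ell$, agent $k$ is firm at level $\ell$.

4. Let $u$ be the maximizer of $q$, which is almost surely unique. If there is no champion, some agent $j$ beats $u$. This comparison uses the matrix $x[A]$, where
$$A=\{u,j\}\cup A_L(x[\{u,j\}]).$$
Write $Z_r=X_r-Y_r$. Rows $u$ and $j$ are replaced, so the two missing diagonal entries play no role. Therefore $d_i(x[A])=\sigma_i-\sum_{r\in A}Z_{r,i}$ for $i\in\{u,j\}$. Since $j$ beats $u$,
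$$0<q_u-q_j\le\sum_{r\in A}(Z_{r,u}-Z_{r,j})\le2(L+3)\le w.$$
Hence $u,j\in R$, and $Z_{r,u}\ne Z_{r,j}$ for some $r\in A$. This agent $r$ is sensitive. By (4), $A\subseteq\{1\}\cup R\cup\Gamma_1\cup\dots\cup\Gamma_L$. $\square$

**Proof (of Proposition 2).** Choose $n_L$ so that, for $n\ge n_L$, we have $n\ge2L+1$, $\rho\ge\beta$ and $\rho\ln n\ge w$. Note that $t_0=n$ and $t_0\ge t_1\ge\dots\ge t_L=\rho$. We split the expected loss into three contributions.

*A champion exists.* The maximum of $n$ independent exponential variables with mean $\beta$ has expectation $\beta\sum_{i\le n}1/i\le2\beta\ln n$. By Lemma 3, this case contributes at most $w+2L(w+1)$.

*The noise is atypical.* Let $\mathcal E$ be the event that $|R^+|\le M$, that $|\Gamma_\ell|\le M$ for all $\ell$, and that $\xi^\ell_j\le3t_\ell\ln n$ for all $\ell$ and $j$. Since $e^{-(w+1)/\beta}=n^{-1/L}$, Lemma 2, applied conditionally on $X$, gives
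$$\Pr(|R^+|>M)\le(1-n^{-1/L})^M\le n^{-2}.$$
The same bound holds for each $\Gamma_\ell$, because $t_\ell\ge\beta$. Each $\xi_j^\ell$ exceeds $3t_\ell\ln n$ with probability $n^{-3}$. Hence $\Pr(\mathcal E^c)\le(2L+1)n^{-2}$. As the loss is at most $n$, this case contributes at most 1.

*There is no champion and $\mathcal E$ occurs.* Let $\lambda$ be the largest $\ell\in\{0,\dots,L\}$ such that $\Gamma_1,\dots,\Gamma_\ell$ are singletons. By Lemma 3, the selected agent is firm at some level $\ell\ge\lambda$. If $\ell\ge1$, her loss is at most $w+3t_\ell\ln n$. If $\ell=0$, it is at most $n=t_0$. In both cases it is at most $4t_\lambda\ln n$.

Let $\mathcal F$ be the $\sigma$-field generated by $b,\xi^1,\dots,\xi^L$ and by the multisets $\{(X_r,Y_r):r\in\theta\}$ for $\theta\in\Theta$. The vector $\sigma$ is $\mathcal F$-measurable. So are $R$, $R^+$, the sets $\Gamma_\ell$, the index $\lambda$, the event $\mathcal E$, and the number of sensitive agents of each type.

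Within a type, the pairs $(X_r,Y_r)$ are independent and identically distributed. Given $\mathcal F$, they are therefore assigned to the agents of that type in uniformly random order. The conditional probability that a given agent is sensitive thus equals the fraction of sensitive agents in her type, which is at most $S$. By the last part of Lemma 3 and a union bound, on $\mathcal E$ we have
$$\Pr(\text{no champion}\mid\mathcal F)\le\Big(1+|R|+\sum_{\ell}|\Gamma_\ell|\Big)S\le(L+2)MS.$$
The contribution of this case is consequently at most
$$4(L+2)M\ln n\cdot\mathbb E\big[t_\lambda\,S\,\mathbf 1\{|R^+|\le M\}\big]. \tag{5}$$

The variables $S$ and $R^+$ are functions of $(X,Y,b)$. If $\lambda=\ell-1<L$, then $|\Gamma_\ell|>1$. By Lemma 2, this event has probability at most $w/t_\ell$ given $(X,Y,b)$. Hence
$$\mathbb E[t_\lambda\mid X,Y,b]\le t_L+\sum_{\ell=1}^Lt_{\ell-1}\frac w{t_\ell}=\rho\,(1+Lw).$$
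Finally, $\rho\le n^{1/L}$ and $M\le3n^{1/L}\ln n$. So (5) is at most $C_Ln^{2/L}(\ln n)^2\bar S$, with $C_L=12(L+2)(1+Lw)$. $\square$

**Proof (of Lemma 4).** Fix $r$, and let $Z_r=X_r-Y_r$, $I=\phi(\sigma)$ and $J=\phi(\sigma-Z_r)$. By optimality,
$$\sigma_I+c_I\ge\sigma_J+c_J,\qquad \sigma_J-Z_{r,J}+c_J\ge\sigma_I-Z_{r,I}+c_I.$$
If $I\ne J$, one of these inequalities is strict. Otherwise the tie-breaking rule would give both $I<J$ and $J<I$. Adding the inequalities and using that $Z_r$ has integer entries, we get
$$\mathbf 1\{I\ne J\}\le Z_{r,I}-Z_{r,J}.$$

Exchanging $X_r$ and $Y_r$ preserves the joint law. It exchanges $I$ and $J$, and it changes the sign of $Z_r$. Thus $\mathbb E[Z_{r,J}]=-\mathbb E[Z_{r,I}]$, and $\Pr(I\ne J)\le2\,\mathbb E[Z_{r,I}]$.

Let $\mu_{r,j}=\mathbb E[X_{r,j}]$. The index $I$ does not depend on $r$ and is independent of $Y$, so $\mathbb E[Y_{r,I}]=\mathbb E[\mu_{r,I}]$. The sum in the statement is therefore at most
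$$2\,\mathbb E[W_I]\le2\,\mathbb E\max_jW_j,\qquad\text{where }W_j=\sum_r\alpha_r(X_{r,j}-\mu_{r,j}).$$

Hoeffding's lemma (Hoeffding, 1963) states that $\mathbb E\,e^{sV}\le e^{s^2h^2/8}$ for every centered variable $V$ with values in an interval of length $h$. The rows of $X$ are independent, so $\mathbb E\,e^{sW_j}\le e^{s^2Q/8}$ with $Q=\sum_r\alpha_r^2$. By Jensen's inequality, for every $s>0$,
$$\mathbb E\max_jW_j\le\frac1s\ln\sum_j\mathbb E\,e^{sW_j}\le\frac{\ln n}s+\frac{sQ}8.$$
The infimum of the right-hand side is $\sqrt{Q\ln n/2}$, which gives the result. $\square$

**Proof (of Lemma 5).** *Part 1.* We introduce auxiliary variables $(\eta_j)_{j\in N}$, independent of each other and of everything else. Each $\eta_j$ equals 0 with probability $1-1/M$ and is otherwise uniform on $[0,w+1]$. Define $\phi$ as in Lemma 4, with $c=b+\eta$.

Fix $X$, $Y$ and $b$ such that $|R^+|\le M$, and let $r$ be sensitive. With $Z_r=X_r-Y_r$, there are $i,j\in R$ such that $Z_{r,i}-Z_{r,j}\ge1$. Consider the event that
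$$q_i+\eta_i\in(\bar q+\tfrac12,\bar q+1),\qquad q_j+\eta_j\in(\bar q,\bar q+\tfrac12),\qquad \eta_k=0\ \text{ for all }k\in R^+\setminus\{i,j\}.$$
Since $q_i,q_j\in[\bar q-w,\bar q]$, the first two conditions place $\eta_i$ and $\eta_j$ in intervals of length $1/2$ inside $(0,w+1)$. As $M\ge2$, the event has probability at least
$$\frac{(1-1/M)^M}{\big(2M(w+1)\big)^2}\ge\frac1{16M^2(w+1)^2}.$$

On this event, every $k\notin\{i,j\}$ satisfies $q_k+\eta_k\le\bar q$. For $k\notin R^+$, this is because $q_k<\bar q-w-1$. Hence $\phi(\sigma)=i$. The advantage of $i$ over $j$ is less than $1\le Z_{r,i}-Z_{r,j}$, so $\phi(\sigma-Z_r)\ne i$. We have shown that
$$\Pr\big(r\text{ is sensitive and }|R^+|\le M\big)\le16M^2(w+1)^2\Pr\big(\phi(\sigma-Z_r)\ne\phi(\sigma)\big).$$
Multiply by $\alpha_r=1/\tau_r$ and sum over $r$. Lemma 4, applied conditionally on $c$, gives the claim because $\sum_r\alpha_r^2=\kappa$.

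*Part 2.* Here $\tau_r=n$ and $\kappa=1/n$. Let $S_0$ be the value of $S$ for $Y=0$. Let $S_1$ be its value when $Y$ is an independent copy of $X$, and write $T=\mathbb E[S_1\mid X,b]$. The sets $R$ and $R^+$ are the same in both cases.

Fix $X$ and $b$ such that $|R^+|\le M$. For distinct $i,j\in R$, let $n_{ij}$ be the number of agents $r$ with $X_{r,i}=1$ and $X_{r,j}=0$. Then
$$nS_0\le\sum_{i,j\in R,\ i\ne j}n_{ij},\qquad |n_{ij}-n_{ji}|=|\sigma_i-\sigma_j|\le w+\max_kb_k. \tag{6}$$

By homogeneity, the law of $Y_{r,i}-Y_{r,j}$ does not depend on $r$. At least one of the values $1$ and $-1$ has probability at most $1/2$ under this law. If the value $1$ does, every agent counted in $n_{ij}$ is sensitive with conditional probability at least $1/2$. If the value $-1$ does, the same is true of every agent counted in $n_{ji}$. Hence $\min(n_{ij},n_{ji})\le2nT$. With (6), this gives
$$S_0\le M^2\Big(2T+\frac{w+\max_kb_k}n\Big).$$
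Take expectations on the event $|R^+|\le M$. By Part 1 and the bound $\mathbb E\max_kb_k\le2L(w+1)$,
$$\bar S\le32M^4(w+1)^2\sqrt{\frac{2\ln n}n}+\frac{M^2\big(w+2L(w+1)\big)}n.$$
This is at most $C'_LM^4\sqrt{(\ln n)/n}$ for a suitable constant $C'_L$. $\square$

**Proof (of Proposition 3).** Let $L=\lceil9/\gamma\rceil$, so that $9\le L\le10/\gamma$. Let $Y$ be an independent copy of $X$. By the first part of Lemma 5 and Assumption 1, the last term in Proposition 2 is
$$O\big(n^{4/L-\gamma/2}(\ln n)^{9/2}\big),$$
with a constant that depends only on $\gamma$. Since $4/L\le4\gamma/9$, this term is at most 1 once $n$ exceeds a threshold that depends only on $\gamma$. For such $n\ge n_L$, the expected loss is at most
$$w+2L(w+1)+2=12L^2+28L+12\le16L^2\le1600/\gamma^2.$$

This expectation is taken over the ballots and over the parameters $(Y,b,\xi^1,\dots,\xi^L)$, which are independent of the ballots. Hence some fixed value of the parameters achieves the same bound. By Proposition 1, the resulting deterministic mechanism is impartial. $\square$

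**Proof (of Proposition 4).** Take $L=13$ and $Y=0$. The law of the parameters then depends only on $n$, and the mechanism is universally impartial by Proposition 1. By the second part of Lemma 5, under every homogeneous prior the last term in Proposition 2 is
$$O\big(n^{6/13-1/2}(\ln n)^{13/2}\big),$$
with an absolute constant. This term tends to zero. The expected loss is therefore bounded by an absolute constant for all large $n$. For the remaining values of $n$, it is at most $n$. $\square$

**Proof (of Proposition 5).** We use the two-agent argument of Alon et al. (2011). It suffices to consider a deterministic impartial mechanism.

Fix $i\ne j$. Suppose that the mechanism selects $j$ when the only nomination is $i\to j$, and selects $i$ when the only nomination is $j\to i$. By impartiality, it must then select both agents when these are the only two nominations, which is impossible. So the loss is 1 at one of the two single-nomination profiles, at least.

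Let $K=n(n-1)$ and $p=1/K$. There are at least $K/2$ single-nomination profiles with loss 1. Each has probability $p(1-p)^{K-1}\ge1/(eK)$. The expected loss is therefore at least $1/(2e)$. $\square$
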